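\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{natbib}
\usepackage{fullpage}

\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Var}{\mathrm{Var}}

\title{Private Prediction Markets That Are Accurate in Every Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Work on private prediction markets has asked whether a market can hide its participants' trades at a bounded cost. We ask whether such a market can also predict well when its participants are strategic. We give a market that knows nothing about the traders' information, charges no fees, satisfies $\eps$-joint differential privacy for the whole activity of each trader, and loses at most $3/\eps$ in expectation however many traders take part. For arbitrarily correlated signals, we show that in every Bayes--Nash equilibrium its price competes with every estimator defined by a bounded, monotone, Lipschitz estimating equation. With an additional subsidy, the error exceeds that of any additive estimator only by the order of the noise that a trusted curator would add. We then let forward-looking traders trade repeatedly while quotes are posted. If traders observe independent samples of the event, each through an arbitrary channel of her own, the closing price in every equilibrium is within a universal constant factor of the best $\eps$-differentially private algorithm that is given all signals and their distribution. For signals that are independent given a binary outcome, it attains the optimal private error exponent up to a universal constant.
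\end{abstract}

\section{Introduction}

A firm runs a prediction market because it does not know who knows what. An employee who learns that a project is in trouble is supposed to trade on that news, and the price is supposed to weigh it correctly against what her colleagues know. She may not trade if others can tell that she did. \citet{CPV16} therefore proposed designing markets that produce accurate forecasts while guaranteeing differential privacy.

The results that followed concern solvency. \citet{CPV16} showed that a cost-function market maker who trades at a noisy posted price can be exploited without limit, unless its privacy guarantee decays with time. \citet{FW18} restored bounded loss by charging a fee. Their accuracy guarantee, like that of \citet{WFA15}, says that the noisy price is close to the price that the same trades would have produced without noise. It does not say that either price is close to the truth. Traders who move prices have reason to shade their orders and to bluff, and limits on trade size restrict what they can express. Nor can the operator simply poll them. Even without privacy, a rule that sees only the posteriors of many conditionally independent experts is, in the worst case, hardly better than a constant guess \citep{ABS18}.

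We show that privacy, bounded loss and optimal accuracy can be had together, in every equilibrium of one simple market.

We begin with a call market. Each trader submits a demand schedule for at most one share. The operator adds a linear supply curve and one Laplace noise trade, and all orders clear at one price. The rule depends only on $\eps$. It is $\eps$-jointly private, and its expected loss is at most $3/\eps$ (Theorem~\ref{thm:market}). Our main result is that every equilibrium price competes with a large class of estimators, under any joint distribution of the signals (Theorem~\ref{thm:main}). For example, let $T$ be an average of $n$ statistics with values in $[0,1]$, one per trader, and let $v$ be the quantity to be forecast. Then the price $p$ satisfies
\[
\mathrm{RMSE}(p)\le \tfrac{10}{9}\,\mathrm{RMSE}(T)+O\Bigl(\frac1{\sqrt n}+\frac1{\eps n}\Bigr),
\]
where RMSE is the root mean squared error relative to $v$. This holds for all such $T$ at once, and the operator knows none of them. If the operator also refunds traders for their price impact, the bound becomes $\mathrm{RMSE}(T)+O(1/(\eps n))$. When the outcome is a threshold function of the signals, the error is exponentially small in the margin (Theorem~\ref{thm:event}).

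We next open the market. Traders may return many times, and a private quote is posted after every round. All orders settle at the closing price, which is how we avoid the impossibility result of \citet{CPV16}. The privacy and loss guarantees are unchanged. For conditionally independent signals, the closing price is accurate in every Nash equilibrium, so bluffing cannot spoil it (Theorem~\ref{thm:open}).

Finally, we compare the market with all private algorithms. Suppose that each trader sees an independent sample of the event through her own arbitrary channel. For every such population, every equilibrium attains the best error possible under $\eps$-differential privacy up to a universal constant (Theorem~\ref{thm:opt}). The algorithms in this comparison know the channels and receive the signals for free.

To our knowledge, these are the first guarantees on the accuracy of a private prediction market with strategic traders. The closest work is that of \citet{FW18}, whose budget is $\tilde O(1/(\alpha\eps))$ with a fee of $\alpha$ per trade. Their traders, unlike ours, get immediate execution. \citet{DEK20} introduced jointly private call auctions, in a private-values model where the objective is volume. \citet{Nak26} computes the subsidy caused by Gaussian privacy noise in a Kyle model.

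Our bounds also appear to be new as statements about information aggregation. Demand schedules cleared against noise trades go back to \citet{Kyle89}. That paper studies linear equilibria of a Gaussian model, as do \citet{LOP18} for market orders. \citet{RP06} and \citet{SM21} construct aggregating equilibria in large auctions, the latter under a separation condition related to our benchmarks. \citet{Ost12} proves aggregation in all equilibria of markets for separable securities, in the limit of infinitely many rounds of fully public trade. We obtain finite-sample rates in all equilibria, with a single clearing. Our proofs follow the smoothness paradigm for the price of anarchy \citep{Rou15}, including its local form \citep{RS15}. The idea that noise or privacy limits strategic influence is due to earlier work \citep{MT07,FIL16}. The new step is to bound the traders' price impact by the forecast error itself, which makes the smoothness inequality yield the statistical rate. The optimality proof builds on the clamped tests of \citet{CKM19}.

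\section{Tools from Differential Privacy}

Two input vectors are \emph{$i$-neighbors} if they agree outside coordinate $i$.

\begin{mydef}[\citealp{DMNS06,KPRU14}]
An algorithm $M$ is \emph{$\eps$-differentially private} if $\Pr[M(x)\in A]\le e^\eps\Pr[M(x')\in A]$ for all $i$, all $i$-neighbors $x,x'$ and all events $A$. An algorithm with one output per agent is \emph{$\eps$-jointly differentially private} if this inequality holds, for each $i$, for the outputs of the agents other than $i$.
\end{mydef}

Privacy parameters add under composition. We also use the billboard lemma \citep{HHR14}: if each agent's output is a function of her own input and one $\eps$-differentially private message, then the outputs are $\eps$-jointly private.

Throughout, $0<\eps\le1$ and $\eta=\eps/5$. The variable $Z$ has the Laplace density $f(z)=\frac\eta2e^{-\eta|z|}$ and distribution function $F$. Shifting the argument by $d$ changes each of $f$, $F$ and $1-F$ by a factor of at most $e^{\eta|d|}$. Moreover,
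\begin{equation}\label{eq:hazard}
f(z)=\eta\min\{F(z),1-F(z)\}.
\end{equation}
For a random variable $W$ we write $\|W\|=(\E W^2)^{1/2}$. We have not optimized constants.

\section{Private Call Markets}\label{sec:call}

\subsection{Traders and orders}

A share of the security pays $\om\in[0,1]$. There are $n$ risk-neutral traders, and trader $i$ observes a signal $s_i$. The joint distribution of $\om$ and $s=(s_1,\dots,s_n)$ is arbitrary. The traders know it and the operator does not. A \emph{target} is any random variable $v\in[0,1]$ with $\E[v\mid s]=\E[\om\mid s]$. It may be the outcome $\om$, the pooled posterior $\E[\om\mid s]$, or a latent probability of the event. Our bounds hold for every target.

\begin{mydef}
An \emph{order} is a non-increasing $1$-Lipschitz function $x:[0,1]\to[-1,1]$. Here $x(u)$ is the number of shares demanded at price $u$. The set of orders is denoted $\X$.
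\end{mydef}

Constant functions are market orders, and the zero function is abstention. A strategy maps a trader's signal and private coins to an order. An \emph{equilibrium} is a Bayes--Nash equilibrium, possibly mixed and asymmetric. All coins and all of the operator's noise are independent of $(\om,v,s)$.

\subsection{Adding privacy}

Algorithm~\ref{alg:call} defines the \emph{plain market}. Its last step is optional and defines the \emph{rebate market}, which refunds a trader's price impact in the spirit of a Vickrey payment.

\begin{algorithm}[h!]
\caption{Private call market (parameter: $\eta=\eps/5$)}\label{alg:call}
\begin{algorithmic}
\STATE Collect orders $x_1,\dots,x_n\in\X$. Let $D=\sum_ix_i$, $S(u)=(u-\frac12)/\eta$ and $G=S-D$.
\STATE Draw $Z$. Set $p=0$ if $Z\le G(0)$, set $p=1$ if $Z\ge G(1)$, and otherwise solve $G(p)=Z$.
\STATE Announce $p$. Trader $i$ buys $x_i(p)$ shares at price $p$, for a profit of $x_i(p)(\om-p)$.
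\STATE \emph{Rebate market only:} Draw $U$ uniformly from $[0,1]$ and an independent copy $Z'$ of $Z$. Announce $U$ and $Y=Z'-G(U)$. Pay $|x_i(U)-Y|$ to each trader $i$ for whom $Y$ lies between $0$ and $x_i(U)$.
\end{algorithmic}
\end{algorithm}

The function $G$ is Lipschitz, with $G'=1/\eta+\sum_i|x_i'|$ almost everywhere. Given the orders,
\begin{equation}\label{eq:law}
\Pr[p\le u]=F(G(u))\qquad(0\le u<1).
\end{equation}
Thus $p$ has density $f(G)G'$ on $(0,1)$, an atom $F(G(0))$ at $0$, and an atom $1-F(G(1))$ at $1$.

\begin{lemma}\label{lem:stable}
Replace one order $x$ by $\tilde x$, and let $d=\|x-\tilde x\|_\infty$. The probability of any set of prices changes by a factor of at most $e^{\eta d}(1+\eta)\le e^{3\eta}$. If $x-\tilde x$ is constant, the factor is at most $e^{\eta d}$.
\end{lemma}
\begin{proof}
The function $G$ moves by at most $d\le2$, so $f(G)$ and both atoms change by at most $e^{\eta d}$. The slope $G'$ is at least $1/\eta$ and moves by at most $1$. It does not move if $x-\tilde x$ is constant.
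\end{proof}

The traders' total profit is controlled by the operator's position. For every $v\in[0,1]$,
\begin{equation}\label{eq:total}
D(p)(v-p)\le(S(p)-Z)(v-p)\le\Bigl(|Z|+\frac1{2\eta}\Bigr)|v-p|.
\end{equation}
Indeed, $D(p)=S(p)-Z$ when $0<p<1$. At $p=1$ we have $D(p)\ge S(p)-Z$ and $v-p\le0$, and at $p=0$ both inequalities are reversed.

For the rebate, let $G_{-i}=G+x_i$, which does not depend on $x_i$. Given $U=u$, the variable $x_i(u)-Y=G_{-i}(u)-Z'$ has density $z\mapsto f(G_{-i}(u)-z)$. It lies between $0$ and $x_i(u)$ exactly when $Y$ does. The expected rebate of trader $i$ is therefore
\begin{equation}\label{eq:rebate}
\int_0^1\!\int_0^{x_i(u)}z\,f(G_{-i}(u)-z)\,dz\,du\le\frac\eta4 .
\end{equation}

\begin{theorem}\label{thm:market}
Both markets are $\eps$-jointly differentially private, and no trader loses more than $1$. For all orders and outcomes, the operator's expected loss is at most $3/\eps$ in the plain market and $3/\eps+\eps n/20$ in the rebate market. If the signal sets are finite, both markets have an equilibrium.
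\end{theorem}
\begin{proof}
The price is $3\eta$-private by Lemma~\ref{lem:stable}, and $(U,Y)$ is $2\eta$-private. Each trader's shares and payments are determined by these announcements, her own order and $\om$, so the billboard lemma applies. A trader's loss is at most $|x_i(p)||\om-p|\le1$.

We have $S(p)(\om-p)\le(\om-\frac12)^2/(4\eta)\le1/(16\eta)$. Since $\E Z=0$, we also have $\E[-Z(\om-p)]=\E[Z(p-\frac12)]\le1/(2\eta)$. By \eqref{eq:total}, the expected loss is at most $9/(16\eta)<3/\eps$. The rebates are bounded by \eqref{eq:rebate}.

The set $\X$ is compact in the uniform norm, and expected profits are continuous in the orders. With finite signal sets, the game thus has compact metric strategy spaces and continuous payoffs. Such games have mixed equilibria \citep{Gli52}.
\end{proof}

Since abstention is an order, privacy covers a trader's participation as well as the size and direction of her trade. If $n$ is known, dividing all payments in the rebate market by $1+\eps^2n$ brings its loss below $3/\eps$ and leaves its equilibria unchanged.

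\subsection{Accuracy in equilibrium}

We compare the price with estimators that solve an equation with one term per trader.

\begin{mydef}
A \emph{benchmark} is a family of measurable functions $\psi_i$ with $\psi_i(s_i,\cdot)\in\X$ for every $s_i$. We write
\[
\Psi(u)=\sum_i\psi_i(s_i,u),\qquad V(u)=\sum_i\psi_i(s_i,u)^2 .
\]
The benchmark has \emph{depth $K$} at $s$ if $\Psi(u)-\Psi(u')\ge K(u'-u)$ whenever $u<u'$.
\end{mydef}

The estimator associated with a benchmark is the root of $\Psi$. Weighted means and Huber-type $M$-estimators have this form. At depth $K$, the root is within $|\Psi(v)|/K$ of $v$.

The analysis rests on one inequality. If the price is often wrong, traders can gain by moving their orders slightly toward the benchmark. Two things may deter them: the orders they would give up may be profitable, and the move has a price impact. Equation~\eqref{eq:total} bounds the first in terms of the forecast error. The second is bounded in the same terms, because a price that orders move easily is also moved by the noise, and so cannot be accurate.

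\begin{lemma}\label{lem:master}
Let $B=|Z|+1/\eta$. Let $\chi=1$ in the plain market and $\chi=0$ in the rebate market. For every equilibrium, target and benchmark,
\[
\E[\Psi(p)(v-p)]\le\E\bigl[B\,|v-p|\bigr]+\frac{\chi\eta}4\,\E\Bigl|\int_v^pV(u)\,du\Bigr|.
\]
\end{lemma}
\begin{proof}
Expected profits are unchanged if we replace $\om$ by $v$. Condition on $v$, the signals and the equilibrium orders, and write $\E_Z$ for expectation over $Z$ alone. By \eqref{eq:law}, every Lipschitz function $g$ satisfies
\[
\E_Z\,g(p)=g(0)+\int_0^1g'(u)\bigl(1-F(G(u))\bigr)\,du .
\]
Let $h_i=\psi_i(s_i,\cdot)-x_i$. Since $\X$ is convex, trader $i$ may submit $x_i+th_i$ for any $t\in[0,1]$. This replaces $G$ by $G-th_i$. Her expected trading profit is then given by the last display with $g(u)=(x_i(u)+th_i(u))(v-u)$. It is continuously differentiable in $t$, with a uniformly bounded derivative. At $t=0$ the derivative is
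\[
\E_Z[h_i(p)(v-p)]+\int_0^1\bigl(x_i'(u)(v-u)-x_i(u)\bigr)h_i(u)f(G(u))\,du .
\]
By \eqref{eq:rebate}, her expected rebate has derivative $\int_0^1x_ih_if(G)\,du$.

In equilibrium, the expectation of the derivative of her total payoff is at most $0$. Summing over traders and using $x_i'=-|x_i'|$ gives
\begin{equation}\label{eq:foc}
\E[(\Psi(p)-D(p))(v-p)]\le\E\int_0^1\sum_i|x_i'|\,h_i\,(v-u)f(G)\,du+\chi\,\E\int_0^1\sum_ix_ih_i\,f(G)\,du .
\end{equation}
For the first term, $|h_i|\le2$ and $\sum_i|x_i'|\le G'$. Since $f(G)G'$ is the density of the price, this term is at most $2\E|v-p|$.

For the second term, $x_ih_i=x_i(\psi_i-x_i)\le\psi_i^2/4$. By \eqref{eq:hazard} and \eqref{eq:law}, $f(G(u))\le\eta\Pr_Z[p>u]$ when $u>v$, and $f(G(u))\le\eta\Pr_Z[p\le u]$ when $u<v$. In both cases $f(G(u))$ is at most $\eta$ times the probability that $u$ lies between $v$ and $p$. Hence
\[
\int_0^1V(u)f(G(u))\,du\le\eta\,\E_Z\Bigl|\int_v^pV(u)\,du\Bigr| .
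\]
Add \eqref{eq:total} to \eqref{eq:foc}, and note that $2+1/(2\eta)\le1/\eta$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Fix any joint distribution of signals and outcome, and any target $v$. Suppose that a benchmark has depth $K>0$ with probability at least $1-\gamma$, and let $\sigma=\|V(v)\|^{1/2}$. In every equilibrium,
\begin{align*}
\|p-v\|&\le\frac{10}9\cdot\frac{\|\Psi(v)\|+12/\eps+3\sigma}K+\sqrt\gamma&&\text{in the plain market},\\
\|p-v\|&\le\frac{\|\Psi(v)\|+12/\eps}K+\sqrt\gamma&&\text{in the rebate market}.
\end{align*}
\end{theorem}
\begin{proof}
Let $\delta=\|p-v\|$ and $R=(\Psi(p)-\Psi(v))(v-p)$. Then $R\ge0$ and $\E R\ge K(\delta^2-\gamma)$. It suffices to show that $\E R\le A\delta$ for the appropriate $A$, since this gives $\delta\le A/K+\sqrt\gamma$. Cauchy--Schwarz gives
\[
\E[\Psi(p)(v-p)]\ge\E R-\|\Psi(v)\|\delta,\qquad \E[B|v-p|]\le\beta\delta,
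\]
where $\beta=\|B\|=\sqrt5/\eta\le12/\eps$. For the rebate market, Lemma~\ref{lem:master} now completes the proof.

For the plain market, note that the differences $\psi_i(s_i,u)-\psi_i(s_i,v)$ have a common sign and magnitude at most $1$. So for $u$ between $v$ and $p$,
\[
V(u)\le2V(v)+2|\Psi(u)-\Psi(v)|\le2V(v)+2|\Psi(p)-\Psi(v)|.
\]
Therefore $\E|\int_v^pV|\le2\sigma^2\delta+2\E R$. Apply Lemma~\ref{lem:master} to the benchmark $\tau\psi$, where $0<\tau\le1$, and divide by $\tau$:
\[
\Bigl(1-\frac{\eta\tau}2\Bigr)\E R\le\Bigl(\|\Psi(v)\|+\frac\beta\tau+\frac{\eta\tau\sigma^2}2\Bigr)\delta .
\]
Take $\tau=\min\{1,2/(\eta\sigma)\}$. Then $\beta/\tau\le\beta+\sqrt5\,\sigma/2$, $\eta\tau\sigma^2/2\le\sigma$ and $1-\eta\tau/2\ge9/10$.
\end{proof}

The term $\|\Psi(v)\|/K$ is the statistical error of the benchmark, and $12/(\eps K)$ is the cost of privacy. The term $\sigma/K$ is the cost of market power. It is of the same order as the sampling error in typical models with independent noise.

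\begin{corollary}\label{cor:additive}
Let $T=\sum_ia_i(s_i)$, where $a_i$ takes values in an interval of length $\ell_i$. Put $\Delta_i=\ell_i+1/n$ and $\Delta=\max_i\Delta_i$. In every equilibrium,
\begin{align*}
\|p-v\|&\le\tfrac{10}9\Bigl(\|T-v\|+12\Delta/\eps+3\bigl(\textstyle\sum_i\Delta_i^2\bigr)^{1/2}\Bigr)&&\text{in the plain market},\\
\|p-v\|&\le\|T-v\|+12\Delta/\eps&&\text{in the rebate market}.
\end{align*}
\end{corollary}
\begin{proof}
Take $\psi_i(s_i,u)=\bigl(a_i(s_i)-\E a_i+(\E v-u)/n\bigr)/\Delta$. This is an order with $|\psi_i|\le\Delta_i/\Delta$. The depth is $K=1/\Delta$, and $\Psi(v)/K=T-v-\E[T-v]$ has norm at most $\|T-v\|$.
\end{proof}

A curator who knew $T$ and held the signals would publish it with Laplace noise of scale $\max_i\ell_i/\eps$. For example, let the event have a uniformly distributed probability, and let each trader see an independent sample of it. The pooled posterior is $(1+\sum_is_i)/(n+2)$. Every equilibrium price of the rebate market is within $24/(\eps n)$ of it in root mean square.

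When the signals nearly determine a binary outcome, the same lemma gives exponential bounds.

\begin{theorem}\label{thm:event}
Let $\om\in\{0,1\}$ and $\bar\om=2\om-1$. For any functions $\psi_i(s_i)\in[-1,1]$ and every equilibrium,
\[
\E|\om-p|\le4\,\E\exp\Bigl(-\frac\eps{10}\sum_i\bigl(\bar\om\psi_i-\chi\eps\psi_i^2/20\bigr)\Bigr).
\]
In particular, suppose that $\bar\om\sum_i\psi_i\ge M>0$ almost surely. Then $\E|\om-p|$ is at most $4e^{-\eps M/10}$ in the rebate market, and at most $4\exp(-\min\{\eps M/20,\,M^2/(2n)\})$ in the plain market.
\end{theorem}
\begin{proof}
Let $w=|\om-p|$ and $N=\bar\om\Psi-\chi\eta V/4-B$. With $v=\om$, Lemma~\ref{lem:master} says that $\E[Nw]\le0$. Let $\lambda=\eta/2$. Since $0\le w\le1$, we have $w(1-\lambda N)\le e^{-\lambda N}$, and so $\E w\le\E e^{-\lambda N}$. The variable $B$ is independent of $(\om,s)$, and $\E e^{\lambda B}=2\sqrt e<4$. This proves the first bound and the claim for the rebate market. For the plain market, apply the first bound to $\tau\psi$ with $\tau=\min\{1,10M/(\eps n)\}$.
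\end{proof}

The order $\eps M$ in the exponent cannot be improved. If $s$ is uniform on two profiles that differ in $M$ signals and have different outcomes, then every $\eps$-differentially private forecast has error at least $e^{-\eps M}/2$.

\section{Private Markets with Continuous Quotes}\label{sec:open}

\subsection{The open market}

We now let trade take place over time. A fixed finite schedule assigns each round to a trader. Every trader has at least one turn, and the operator need not know the number of rounds. In round $t$ the scheduled trader submits a piece $y_t\in\X$, possibly zero, which may depend on her signal and on all earlier quotes. The uniform norms of one trader's pieces must sum to at most $1$, and the sum $x_i$ of her pieces must lie in $\X$. After each round, a \emph{ticker} posts a quote from a finite set. At the close, the orders $x_i$ are cleared by the plain market. We call this the \emph{open market}.

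The ticker may be any online algorithm such that, for all input streams $y,y'$ and all quote sequences $q$,
\begin{equation}\label{eq:ticker}
\Pr[q\mid y]\le\exp\Bigl(\eta\sum_t\|y_t-y_t'\|_\infty\Bigr)\Pr[q\mid y'].
\end{equation}
One choice is to run the unbounded counter of \citet{CSS11} with parameter $\eta/2$ on each of the streams $y_t(0)$ and $y_t(1)$, and round the results. That counter adds Laplace noise to sums over blocks, so it satisfies \eqref{eq:ticker}. It reports current demand at both ends of the price range with error $\mathrm{polylog}(t)/\eps$. With one turn per trader and a constant ticker, the open market is the plain call market.

\begin{theorem}\label{thm:openprivate}
Fix the signals and strategies of all traders other than $i$. Any change in the behavior of trader $i$, over all of her turns, changes the probability of any event concerning the quotes, the closing price, and the other traders' trades and payments by a factor of at most $e^\eps$. For all strategies and outcomes, the operator's expected loss is at most $3/\eps$.
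\end{theorem}
\begin{proof}
Fix all private coins. A quote sequence $q$ then determines the stream $y(q)$ of pieces submitted along it. Since the ticker is online, $q$ occurs with probability $\Pr[q\mid y(q)]$. Changing $i$'s behavior changes only her own pieces in $y(q)$, by a total norm of at most $2$. This costs a factor $e^{2\eta}$. Given $q$, only her final order changes, which costs $e^{3\eta}$ by Lemma~\ref{lem:stable}. The other traders' trades and payments are functions of $q$, $p$, $\om$ and their own inputs. The loss bound follows from Theorem~\ref{thm:market}, since $Z$ is drawn after all orders are final.
\end{proof}

This does not conflict with the lower bound of \citet{CPV16}. Their adversary trades against noise that she has already seen. Here the noise that affects payments is drawn after she acts. With finite signal sets, Nash equilibria exist by the same compactness argument as before, using \eqref{eq:ticker} for continuity.

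\subsection{Accuracy of the closing price}

Assume now that there is a latent $\theta\in[0,1]$ with $\E[\om\mid\theta,s]=\theta$, and that the signals are independent given $\theta$. An equilibrium may involve bluffing, waiting or retaliation. Privacy limits how strongly the other traders can react to any one deviation, and that is all we will need.

\begin{lemma}\label{lem:deviate}
Fix a strategy profile, a trader $i$, a value of $\theta$ and an order $x$. Let $L$ be the law of the closing price given $\theta$. For a constant $c\in[-1,1]$ with $x+c\in\X$, let $L_c$ be its law given $\theta$ when trader $i$ instead submits $x+c$ on her first turn and nothing afterward. Then $L_c$ is unaffected by further conditioning on $s_i$, and
\[
e^{-1}\le\frac{dL_c}{dL}\le e,\qquad\Bigl|\frac{dL_c}{dL_0}-1\Bigr|\le3\eta|c| .
\]
\end{lemma}
\begin{proof}
Given $\theta$, the other traders' signals and coins are independent of hers. This gives the first claim, and lets us average Theorem~\ref{thm:openprivate} to get the bounds on $dL_c/dL$. Now repeat the proof of that theorem for the two behaviors $x$ and $x+c$. The quotes cost $e^{\eta|c|}$. The closing price also costs $e^{\eta|c|}$, by the last part of Lemma~\ref{lem:stable}. Finally, $e^{2\eta|c|}-1\le3\eta|c|$ because $2\eta\le2/5$.
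\end{proof}

\begin{theorem}\label{thm:open}
Suppose that there are statistics $a_i(s_i)\in[0,1]$ with $\E[a_i\mid\theta]=m_i(\theta)$, where each $m_i:[0,1]\to[0,1]$ is non-decreasing and $1$-Lipschitz. Suppose that $\sum_im_i$ has slope at least $K>0$, and that $\sum_i\Var(a_i\mid\theta)\le\sigma^2$ for all $\theta$. Then in every Nash equilibrium of the open market,
\[
\|p-\theta\|\le28\,(\sigma+1/\eps)/K .
\]
\end{theorem}
\begin{proof}
Let $0<\tau\le1$. Trader $i$ can deviate by submitting $\tau(a_i(s_i)-m_i(\cdot))$ on her first turn and nothing afterward. Condition on $\theta$. This order equals $x+c$, where $x=\tau(m_i(\theta)-m_i(\cdot))$ and $c=\tau(a_i(s_i)-m_i(\theta))$. Her conditional expected profit is
\[
\E_c\int x(u)(\theta-u)\,dL_c(u)+\E_c\Bigl[c\int(\theta-u)\,dL_c(u)\Bigr].
\]
The first integrand is nonnegative, so the first term is at least $e^{-1}\int x(u)(\theta-u)\,dL$. The second term would vanish if $L_c$ were replaced by $L_0$, since $c$ has mean zero. By Lemma~\ref{lem:deviate}, it is therefore at least $-3e\eta\,\E[c^2\mid\theta]\int|\theta-u|\,dL$.

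Each trader's equilibrium profit is at least her profit from this deviation. Sum over traders, average over $\theta$, and let $\delta=\|p-\theta\|$. The total equilibrium profit is then at least $\tau K\delta^2/e-3e\eta\tau^2\sigma^2\delta$. By \eqref{eq:total} and Cauchy--Schwarz, it is at most $2\delta/\eta$. With $\tau=\min\{1,1/(\eta\sigma)\}$, we obtain
\[
K\delta\le e\Bigl(\frac2{\eta\tau}+3e\eta\tau\sigma^2\Bigr)\le e\Bigl(\frac{10}\eps+(2+3e)\sigma\Bigr)\le28\Bigl(\sigma+\frac1\eps\Bigr).\qedhere
\]
\end{proof}

The proof asks little of the traders. Each must only do as well as one fixed strategy that ignores the quotes.

\section{Limits of Private Forecasting}\label{sec:limits}

We now show that no private procedure can do much better. In the \emph{sampling model}, the event has latent probability $\theta$. Given $\theta$, the signals are independent, with
\[
s_i\sim\theta P_i+(1-\theta)Q_i .
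\]
The distributions $P_i$ and $Q_i$ are arbitrary and may differ across traders. Thus each trader observes a sample of the event through her own channel. The case $\theta=\om\in\{0,1\}$ covers all signals that are independent given a binary outcome.

Let $\mu_i=(P_i+Q_i)/2$, and write $dP_i=(1+r_i)\,d\mu_i$ and $dQ_i=(1-r_i)\,d\mu_i$. Define
\[
H_i(t)=\E_{\mu_i}\min\{t^2r_i^2,\ \eps t|r_i|\},\qquad H=\sum_iH_i,\qquad\delta^*=\max\{t\in[0,1]:H(t)\le1\}.
\]
For noiseless samples, $\delta^*=\min\{1,\max\{1/\sqrt n,1/(\eps n)\}\}$. In general, $\delta^*$ accounts for any mixture of uninformed traders, traders with weak signals, and traders with rare but decisive ones.

\begin{theorem}\label{thm:opt}
Consider the sampling model with any $n$, $P_i$ and $Q_i$. Let $p$ be the closing price in any Nash equilibrium of the open market. Let $\hat p\in[0,1]$ be the output of any $\eps$-differentially private algorithm applied to $s$, which may depend on the model.
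\begin{itemize}
\item[(a)] For every prior on $\theta$, $\|p-\theta\|\le48\,\delta^*$. If $\theta$ is uniform on $[0,1]$, then $\|\hat p-\theta\|\ge\delta^*/200$.
\item[(b)] For every prior on $\theta=\om\in\{0,1\}$, $\E|\om-p|\le5e^{-H(1)/68}$. If $\om$ is uniform on $\{0,1\}$, then $\E|\om-\hat p|\ge\frac14e^{-10H(1)}$.
\end{itemize}
\end{theorem}

For the upper bounds, each trader considers trading on a clamped version of her likelihood ratio. The lower bounds use the following lemma. It adapts the coupling argument of \citet{CKM19} to heterogeneous signals and small error probabilities, and is proved in the appendix.

\begin{lemma}\label{lem:twopoint}
Let $P=\prod_iP_i$ and $Q=\prod_iQ_i$. Suppose that $g$ maps signal profiles to $[0,1]$, with $g(s)\le e^\eps g(s')$ for all neighbors $s,s'$. Then $\E_P[1-g]+\E_Q[g]\ge\frac12e^{-10H(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
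Given $\theta$, the signal $s_i$ has density $1+(2\theta-1)r_i\le2$ with respect to $\mu_i$. For $0<t\le1$, let $\phi_i$ be $tr_i/\eps$ clamped to $[-1,1]$. Then
\begin{equation}\label{eq:clamp}
\E_{\mu_i}[\phi_ir_i]=\frac{H_i(t)}{\eps t}\le1,\qquad\E_{\mu_i}[\phi_i^2]\le\frac{H_i(t)}{\eps^2}.
\end{equation}

\emph{Upper bound in (a).} We may assume $\delta^*<1$, so that $H(\delta^*)=1$. Take $t=\delta^*$ and $a_i=(1+\phi_i)/2$. The conditional mean of $a_i$ is affine in $\theta$ with slope $\E_{\mu_i}[\phi_ir_i]$. Its conditional variance is at most $\frac12\E_{\mu_i}[\phi_i^2]$. So Theorem~\ref{thm:open} applies with $K=1/(\eps\delta^*)$ and $\sigma=1/(\sqrt2\,\eps)$, and gives the bound.

\emph{Upper bound in (b).} Take $t=1$. Let trader $i$ deviate to the market order $c_i=(\phi_i-\E_{\mu_i}\phi_i)/2$. By \eqref{eq:clamp}, for both outcomes,
\[
\E[\bar\om c_i\mid\om]=\frac{H_i(1)}{2\eps},\qquad\E[c_i^2\mid\om]\le\frac{H_i(1)}{2\eps^2}.
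\]
Apply Lemma~\ref{lem:deviate} with $x=0$. Given $\om$, the deviation earns at least
\[
\E[\bar\om c_i-3\eta c_i^2\mid\om]\int|\om-u|\,dL_0\ge\frac{H_i(1)}{5e\eps}\int|\om-u|\,dL .
\]
Let $w=|\om-p|$ and $W=\E w>0$. The total equilibrium profit is therefore at least $H(1)W/(5e\eps)$. On the other hand, $\eta|Z|$ is a standard exponential variable and $w\le1$, so
\[
\E[\eta|Z|w]\le W\ln(1/W)+\E\bigl(\eta|Z|-\ln(1/W)\bigr)_+=W\ln(1/W)+W .
\]
By \eqref{eq:total}, the total profit is at most $(5W/\eps)(\ln(1/W)+\frac32)$. Hence $\ln(1/W)\ge H(1)/(25e)-\frac32$, which gives the bound.

\emph{Lower bound in (b).} Apply Lemma~\ref{lem:twopoint} to $g(s)=\E[\hat p\mid s]$.

\emph{Lower bound in (a).} Let $t=\delta^*/20$, so that $H(t)\le H(\delta^*)/20\le1/20$. Fix $m\in[\frac14,\frac34]$ and let $\nu_i=1+(2m-1)r_i\ge\frac12$. At $\theta=m\pm t/2$, the signal $s_i$ has density $1\pm tr_i/\nu_i$ with respect to the probability measure $\nu_i\mu_i$. For this pair of models, the quantity $H(1)$ in Lemma~\ref{lem:twopoint} becomes
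\[
\sum_i\E_{\mu_i}\min\{t^2r_i^2/\nu_i,\ \eps t|r_i|\}\le2H(t)\le\tfrac1{10}.
\]
Apply the lemma to $g(s)=\Pr[\hat p>m\mid s]$. The mean squared errors at $m+t/2$ and $m-t/2$ then sum to at least $t^2/(8e)$. Integrating over $m$ gives $2\|\hat p-\theta\|^2\ge t^2/(16e)$, and so $\|\hat p-\theta\|\ge\delta^*/200$.
\end{proof}

\section{Discussion}

A market that knows only $\eps$ can extract from self-interested traders a forecast comparable to the best private use of their information. It needs no fees and only a fixed budget. The noise plays two roles. It hides each trader, and it limits how much she can move the price or provoke the others.

Our traders give up execution at a posted price, and our accuracy guarantees concern clearing prices and not interim quotes. If each trader trades once, accurate interim prices can be obtained by clearing successive batches of $1,2,4,\dots$ traders separately, with payments in the $j$th batch multiplied by $1/(j(j+1))$. The sequence is $\eps$-jointly private and loses at most $3/\eps$ in total. Theorem~\ref{thm:main} applies to every batch, since earlier prices are simply part of the signals. At any time, the latest batch contains at least a quarter of all arrivals so far. The cost is that stakes shrink like $1/\log^2t$.

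Some restriction on the information structure is needed for any accuracy guarantee. If $\om$ is the parity of two uniform bits held by two traders, there is an equilibrium in which both ignore their signals. We have proved optimality against all private algorithms in the sampling model. For general correlated signals we compete only with the benchmarks of Section~\ref{sec:call}. The Lipschitz bound on orders also prevents our market from fully using extremely precise signals. It remains open whether steeper orders can be allowed while keeping guarantees for all equilibria, and whether Theorem~\ref{thm:open} extends to arbitrary correlation.

\appendix
\section{Omitted Proof from Section~\ref{sec:limits}}

\begin{proof}[Proof of Lemma~\ref{lem:twopoint}]
We pass from $Q$ to $P$ through an intermediate distribution. Weak signals are handled by a change of measure, and strong signals by privacy.

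Call a signal \emph{weak} if $|r_i|\le\eps/5$, and \emph{strong} otherwise. Let $\zeta_i=2r_i/(1-r_i)$ on weak signals and $\zeta_i=0$ on strong ones. Then $|\zeta_i|\le\frac12$. So $\Lambda_i=1+\zeta_i-\E_{Q_i}\zeta_i$ is nonnegative, and $dQ_i'=\Lambda_i\,dQ_i$ defines a probability measure. We have
\[
\Var_{Q_i}(\zeta_i)\le\E_{\mu_i}\Bigl[\frac{4r_i^2}{1-r_i};\ \text{weak}\Bigr]\le5\,\E_{\mu_i}[r_i^2;\ \text{weak}].
\]
Since $\E_{\mu_i}r_i=0$, we also have $\E_{Q_i}\zeta_i=2\E_{\mu_i}[r_i;\text{weak}]=-2\E_{\mu_i}[r_i;\text{strong}]$. The density of $P_i-Q_i'$ with respect to $\mu_i$ is $2r_i\mathbf 1_{\text{strong}}+(1-r_i)\E_{Q_i}\zeta_i$. Hence the total variation distance satisfies
\[
\mathrm{TV}(P_i,Q_i')\le2\,\E_{\mu_i}[|r_i|;\ \text{strong}].
\]
On weak signals $r_i^2\le\eps|r_i|$, and on strong signals $\eps|r_i|\le5r_i^2$. Therefore
\begin{equation}\label{eq:cost}
\eps\,\mathrm{TV}(P_i,Q_i')+\Var_{Q_i}(\zeta_i)\le10H_i(1).
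\end{equation}

Couple $s\sim P$ and $s'\sim\prod_iQ_i'$ so that their Hamming distance $d$ has mean $\sum_i\mathrm{TV}(P_i,Q_i')$. Let $\Lambda=\prod_i\Lambda_i(s_i')$, which is positive almost surely. Then $\E_Q[g]\ge\E[g(s')/\Lambda]$ and $g(s')\ge e^{-\eps d}g(s)$. It follows that
\[
\E_P[1-g]+\E_Q[g]\ge\E\Bigl[1-g(s)+g(s)\frac{e^{-\eps d}}\Lambda\Bigr]\ge\E\Bigl[\frac{e^{-\eps d}}{1+\Lambda}\Bigr]\ge\frac{e^{-\eps\E d}}{1+\E\Lambda}.
\]
The last step is Jensen's inequality for the convex function $(d,\Lambda)\mapsto\exp(-\eps d-\ln(1+\Lambda))$. Finally, $\E\Lambda=\prod_i(1+\Var_{Q_i}(\zeta_i))$, so $1+\E\Lambda\le2\exp(\sum_i\Var_{Q_i}(\zeta_i))$. Summing \eqref{eq:cost} over $i$ completes the proof.
\end{proof}

\end{document}
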